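\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{parn}{}[subsection]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Fano complete intersections of index one with conic bundle structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Pukhlikov predicts that every smooth Fano complete intersection of index one and dimension at least four is birationally rigid. We disprove it: every smooth intersection of four quadrics in $\PP^{8}$ which contains a plane is birational to a conic bundle over $\PP^{3}$. These fourfolds are all unirational, and a very general one is not stably rational.
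\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Iskovskikh and Manin on quartic threefolds \cite{IM71}, complete intersections of index one have been the basic examples of birationally rigid varieties. These are the subvarieties $X\subset\PP^{N}$ of codimension $r$ defined by $r$ equations whose degrees add up to $N$, so that $-K_{X}$ is the hyperplane class. Rigidity means that $X$ is the only Mori fiber space in its birational class. It is much stronger than irrationality, and it excludes in particular that $X$ be birational to a conic bundle.

Pukhlikov first conjectured that every smooth Fano variety of dimension at least four whose Picard group is generated by the canonical class is birationally rigid \cite[Conjecture 5.1]{Pu04}. Castravet \cite{Ca07} found counterexamples among divisors in moduli spaces of vector bundles on curves. These are not complete intersections, and the conjecture has been maintained in the following form (see \cite{Pu13} and the introduction of \cite{Su17}): \emph{a smooth Fano complete intersection of index one in a possibly weighted projective space is birationally rigid if its dimension is at least four, and birationally super-rigid if its dimension is at least five.}

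There is a large body of evidence for this statement. It holds for all smooth hypersurfaces in projective space, by work of Pukhlikov and others completed by de Fernex \cite{dF13}. After earlier results of Suzuki \cite{Su17}, Zhuang \cite{Zh20} established it for all smooth complete intersections in $\PP^{N}$ of codimension $r$ and dimension at least $10r$. For general complete intersections it is known in dimension at least $2r+1$ \cite{Pu01}, and for all multidegrees in large dimension apart from three series, one of which consists of the intersections of quadrics \cite{Pu14}. In dimension four, Cheltsov \cite{Ch03} proved the super-rigidity of smooth intersections of a quadric and a quartic which contain no plane. Our main result shows that the conjecture is nevertheless false, already in ordinary projective space. We work over $\CC$.

\begin{thm*}
Let $X\subset\PP^{8}$ be a smooth complete intersection of four quadrics which contains a plane, for instance the fourfold with equations
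\[
\sum_{j=0}^{8}(-1)^{j}\binom{8}{j}\,j^{\,i}\,z_{j}^{2}=0,\qquad i=0,1,2,3.
\]
Then $X$ is birational to a smooth Mori fiber space $\pi:Y\rightarrow\PP^{3}$ whose general fibers are conics. In particular, $X$ is a smooth Fano complete intersection of index one and dimension four which is not birationally rigid.

Every such $X$ is unirational, and a very general one is not stably rational.
\end{thm*}

The construction of $\pi$ is elementary. A general point of $X$ spans, together with the given plane $\Pi$, a three-dimensional linear space which lies on exactly one quadric containing $X$. On a general such quadric, the three-dimensional linear spaces through $\Pi$ are parametrized by a conic. This is the analogue of the classical conic bundle structure on an intersection of three quadrics in $\PP^{6}$ associated with a line \cite{Be77}, and an instance of the hyperbolic reduction of families of quadrics \cite{ABB14}. The point is that in dimension four, and in no higher dimension, a smooth intersection of quadrics of index one can still contain a linear space of codimension two. In every dimension $n\geq5$, the same construction gives non rigid factorial terminal complete intersections of index one whose singular locus has codimension five. The part of the conjecture which concerns smooth varieties of dimension at least five is not addressed here.

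The last section deals with the birational geometry of the fourfolds $X$. The exceptional divisor over $\Pi$ provides a rational multisection of $\pi$, which gives the unirationality. For the failure of stable rationality, we apply the degeneration method of Nicaise--Shinder and Nicaise--Ottem \cite{NS19,NO22} to $Y$. We degenerate it to a union of two rational fourfolds whose intersection is birational to a very general divisor of bidegree $(2,2)$ in $\PP^{2}\times\PP^{2}$.

\section{Recollection on birational rigidity and intersections of quadrics}

\subsection{Mori fiber spaces and birational rigidity}

We fix the terminology, and refer to \cite{Pu13} for a general account of the subject.

\begin{defn}\label{def:rigid}
A \emph{Mori fiber space} is a surjective morphism $\pi:Y\rightarrow S$ with connected fibers between normal projective varieties, such that $\dim S<\dim Y$, the variety $Y$ is $\mathbb{Q}$-factorial and terminal, $-K_{Y}$ is $\pi$-ample and the relative Picard number is one. A $\mathbb{Q}$-factorial terminal Fano variety $X$ of Picard number one is \emph{birationally rigid} if for every Mori fiber space $Y\rightarrow S$ with $Y$ birational to $X$, the base $S$ is a point and $Y\simeq X$. It is \emph{birationally super-rigid} if in addition $\mathrm{Bir}(X)=\mathrm{Aut}(X)$.
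\end{defn}

\begin{parn}
Rigidity is also defined in terms of thresholds of canonical adjunction \cite{Pu13}. With either definition, a birationally rigid Fano variety of Picard number one has no dominant rational map with rationally connected general fibers onto a variety of smaller positive dimension. This is the property which fails for our examples, so the choice of definition is irrelevant.
\end{parn}

\subsection{Intersections of quadrics containing a linear space of codimension two}

\begin{parn}\label{par:setup}
Let $n\geq4$, let $U$ and $W$ be vector spaces of dimensions $n-1$ and $n+2$, and put $\Pi=\PP(U)\subset\PP(U\oplus W)=\PP^{2n}$. Any $n$ quadratic forms vanishing on $\Pi$ can be written uniquely as
\[
Q_{i}(x,y)=B_{i}(x,y)+q_{i}(y),\qquad(x,y)\in U\oplus W,\quad i=0,\ldots,n-1,
\]
where $B_{i}$ is bilinear and $q_{i}$ is quadratic. We denote by $X\subset\PP^{2n}$ the scheme that they define. For $t\in\CC^{n}$, we put $Q_{t}=\sum t_{i}Q_{i}$, $B_{t}=\sum t_{i}B_{i}$ and $q_{t}=\sum t_{i}q_{i}$. Consider the closed subschemes
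\[
P=\{([y],[t]):B_{t}(\,\cdot\,,y)=0\}\quad\text{and}\quad Y=P\cap\{q_{t}(y)=0\}
\]
of $\PP(W)\times\PP^{n-1}$. Thus $P$ is defined by $n-1$ equations of bidegree $(1,1)$, and $Y$ by one further equation of bidegree $(2,1)$. Every system of equations with these bidegrees arises from exactly one choice of the $Q_{i}$.

We let $\pi:Y\rightarrow\PP^{n-1}$ be the second projection, and we denote by $h$ and $k$ the pull-backs of the hyperplane classes of $\PP(W)$ and $\PP^{n-1}$.
\end{parn}

\begin{parn}\label{par:open}
For $y\in W$, let $M(y):U\rightarrow\CC^{n}$ be the linear map $x\mapsto(B_{i}(x,y))_{i}$, and let $\Omega\subset\PP(W)$ be the open subset where $M(y)$ is injective. We denote by $X^{\circ}\subset X\setminus\Pi$ and $Y^{\circ}\subset Y$ the inverse images of $\Omega$ under the projections to $\PP(W)$.
\end{parn}

\begin{lem}\label{lem:open}
The schemes $X^{\circ}$ and $Y^{\circ}$ are isomorphic over $\Omega$.
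\end{lem}

\begin{proof}
The projection from $\Pi$ identifies $\PP^{2n}\setminus\Pi$ with the total space of the vector bundle $U\otimes\OO(1)$ on $\PP(W)$. View $M$ as a homomorphism $U\otimes\OO(1)\rightarrow\OO(2)^{\oplus n}$ and $q=(q_{i})_{i}$ as a section of $\OO(2)^{\oplus n}$. Over $\Omega$, the homomorphism $M$ is the inclusion of a subbundle, whose cokernel is a line bundle $\mathcal{L}$. Let $D\subset\Omega$ be the zero scheme of the image of $q$ in $\mathcal{L}$. It is defined by the determinant of the square matrix $(M(y)\mid q(y))$.

The equations of $X^{\circ}$ read $M(y)x+q(y)=0$, so $X^{\circ}$ projects isomorphically onto $D$. On the other hand, the equations of $P$ say that the linear form $t$ on $\CC^{n}$ vanishes on the image of $M(y)$. Over $\Omega$, they define the section of $\Omega\times\PP^{n-1}\rightarrow\Omega$ given by the quotient $\mathcal{L}$. The equation $\sum t_{i}q_{i}(y)=0$ cuts out $D$ on this section, so $Y^{\circ}\simeq D$ as well.
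\end{proof}

\begin{lem}\label{lem:mori}
Suppose that $Y$ is smooth and irreducible of dimension $n$ and that $\mathrm{Pic}(Y)=\ZZ h\oplus\ZZ k$. Then $-K_{Y}=h$, and $\pi:Y\rightarrow\PP^{n-1}$ is a Mori fiber space. Its general fibers are smooth conics, and it has no rational section.
\end{lem}

\begin{proof}
The variety $Y$ is a complete intersection in $\PP^{n+1}\times\PP^{n-1}$, and the adjunction formula gives
\[
-K_{Y}=\bigl((n+2)-(n-1)-2\bigr)h+\bigl(n-(n-1)-1\bigr)k=h.
\]
This class is $\pi$-ample. Every fiber of $\pi$ is the zero scheme of one quadratic form on a projective space of dimension at least two, hence is nonempty and connected. The relative Picard number is one by hypothesis, so $\pi$ is a Mori fiber space. A general fiber $F$ is smooth of dimension one, and is therefore a smooth plane conic. Since $h\cdot F=2$ and $k\cdot F=0$, every divisor on $Y$ has even degree on $F$. This excludes rational sections.
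\end{proof}

\section{Conic bundle structures on intersections of $n$ quadrics in $\PP^{2n}$, $n\geq4$}

In view of Lemmas \ref{lem:open} and \ref{lem:mori}, we have to check that $Y$ is smooth with the expected Picard group and that $X^{\circ}$ is nonempty. For $n=4$, this follows from the smoothness of $X$ alone. For $n\geq5$, we take the quadrics to be general.

\subsection{The case $n=4$: smooth intersections of four quadrics}

A smooth complete intersection $X$ of four quadrics in $\PP^{8}$ has $-K_{X}=H$, the hyperplane class, and $\mathrm{Pic}(X)=\ZZ H$ by the Lefschetz theorem. We first make sure that such a fourfold can contain a plane.

\begin{example}\label{ex:explicit}
Let $a_{0},\ldots,a_{8}$ be distinct complex numbers, let $f(T)=\prod_{j}(T-a_{j})$, and let $X\subset\PP^{8}$ be defined by
\[
Q_{i}=\sum_{j=0}^{8}\frac{a_{j}^{\,i}}{f'(a_{j})}\,z_{j}^{2}=0,\qquad i=0,1,2,3,
\]
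with the convention $0^{0}=1$. Any four columns of the Vandermonde matrix $(a_{j}^{\,i})$ are linearly independent. So every point of $X$ has at least five nonzero coordinates, and the Jacobian matrix $(2a_{j}^{\,i}z_{j}/f'(a_{j}))$ has rank four at this point. Thus $X$ is a smooth complete intersection.

By Lagrange interpolation, $\sum_{j}g(a_{j})/f'(a_{j})$ is the coefficient of $T^{8}$ in $g$, for every polynomial $g$ of degree at most eight. If $\deg p\leq2$ and $i\leq3$, then $g=T^{i}p^{2}$ has degree at most seven. It follows that $X$ contains the plane
\[
\Pi=\{[p(a_{0}):\cdots:p(a_{8})]\;:\;0\neq p\in\CC[T],\ \deg p\leq2\}.
\]
For $a_{j}=j$, we have $8!/f'(j)=(-1)^{j}\binom{8}{j}$, and we obtain the fourfold displayed in the introduction.
\end{example}

\begin{parn}
Now let $X\subset\PP^{8}$ be any smooth complete intersection of four quadrics containing a plane $\Pi$. We use the notation of \S\,\ref{par:setup} with $n=4$, so that $\dim U=3$ and $\dim W=6$. By the Jacobian criterion, the smoothness of $X$ means that
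\begin{equation}\label{eq:smooth}
(dQ_{t})_{z}\neq0\quad\text{for all }[z]\in X\text{ and all }t\in\CC^{4}\setminus\{0\}.
\end{equation}
\end{parn}

\begin{lem}\label{lem:smooth}
The projection $P\rightarrow\PP^{3}$ is a $\PP^{2}$-bundle, and $Y$ is a smooth irreducible fourfold with $\mathrm{Pic}(Y)=\ZZ h\oplus\ZZ k$.
\end{lem}

\begin{proof}
Let $t\neq0$ and $x\in U\setminus\{0\}$. The differential of $Q_{t}$ at $(x,0)$ is $(0,B_{t}(x,\,\cdot\,))$. Since $[x:0]\in\Pi\subset X$, we deduce from \eqref{eq:smooth} that
\begin{equation}\label{eq:inj}
B_{t}(x,\,\cdot\,)\neq0.
\end{equation}
So $B_{t}$ has rank three for every $t\neq0$, and $P$ is the projectivization of a subbundle of rank three of $W\otimes\OO_{\PP^{3}}$. In particular, $P$ is a smooth fivefold with $\mathrm{Pic}(P)=\ZZ h\oplus\ZZ k$.

Suppose that the differentials of the four equations of $Y$, viewed as functions on $W\times\CC^{4}$, are linearly dependent at a point $(y_{0},t_{0})$ lying over $Y$. Then there is a nonzero pair $(x,c)\in U\oplus\CC$ such that the function
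\[
G(y,t)=B_{t}(x,y)+c\,q_{t}(y)
\]
has a critical point at $(y_{0},t_{0})$. By \eqref{eq:inj} we have $c\neq0$, so we may assume that $c=1$. Then $G(y,t)=Q_{t}(x,y)$. Put $z=(x,y_{0})$, which is a nonzero vector.

The vanishing of the partial derivatives of $G$ with respect to $t$ says that $Q_{i}(z)=0$ for all $i$, that is, $[z]\in X$. The vanishing of those with respect to $y$ says that $(dQ_{t_{0}})_{z}$ is zero on $W$. Finally, the restriction of $(dQ_{t_{0}})_{z}$ to $U$ is $B_{t_{0}}(\,\cdot\,,y_{0})$, which is zero because $([y_{0}],[t_{0}])\in P$. This contradicts \eqref{eq:smooth}.

Therefore $Y$ is a smooth divisor in $P$, of ample class $2h+k$. By the Lefschetz theorem, it is connected and the restriction $\mathrm{Pic}(P)\rightarrow\mathrm{Pic}(Y)$ is an isomorphism.
\end{proof}

\noindent Together with Example \ref{ex:explicit}, the next proposition gives the first part of the Theorem.

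\begin{prop}\label{prop:main}
Every smooth complete intersection $X\subset\PP^{8}$ of four quadrics containing a plane is birational to the total space of the Mori fiber space $\pi:Y\rightarrow\PP^{3}$. Consequently, $X$ is not birationally rigid.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:smooth} and \ref{lem:mori}, $\pi$ is a Mori fiber space whose general fibers are conics. Both $X$ and $Y$ are irreducible, so by Lemma \ref{lem:open} it is enough to show that $X^{\circ}$ is nonempty.

Let $[x:y]$ be a point of $X\setminus\Pi$ which does not belong to $X^{\circ}$, and let $x'\neq0$ be an element of the kernel of $M(y)$. For all $\lambda\in\CC$ and all $i$, we have
\[
Q_{i}(x+\lambda x',y)=Q_{i}(x,y)+\lambda B_{i}(x',y)=0.
\]
So $[x:y]$ lies on a line contained in $X$. If $X^{\circ}$ were empty, then $X$ would be covered by lines. A general member $\ell$ of a covering family of rational curves is free, and hence satisfies $-K_{X}\cdot\ell\geq2$ (see \cite[II.3]{Ko96}). This is impossible for a line, since $-K_{X}=H$.
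\end{proof}

\begin{rem}
The resulting rational map $X\dashrightarrow\PP^{3}$ is given, up to signs, by the four maximal minors of the $4\times3$ matrix $M(y)$. These are cubic forms, and their restrictions to $X$ vanish to order at least four along $\Pi$. Indeed, let $I$ be the ideal of $\Pi$ in $X$. The entries of $M(y)$ belong to $I$, and the relation $M(y)x=-q(y)$ shows that near every point of $\Pi$, one column is a linear combination of the other two modulo $I^{2}$.
\end{rem}

\subsection{The case $n\geq5$: factorial terminal intersections of quadrics}

On a smooth complete intersection of $n\geq5$ quadrics in $\PP^{2n}$, the Lefschetz theorem implies that every subvariety of codimension two has degree divisible by $2^{n}$. The varieties of \S\,\ref{par:setup} are therefore singular in this range. Their singularities are however very mild.

\begin{prop}\label{prop:higher}
Let $n\geq5$, and let $X\subset\PP^{2n}$ be the intersection of $n$ general quadrics containing $\Pi\simeq\PP^{n-2}$. Then the following hold:

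a) $X$ is a locally factorial terminal Fano variety of dimension $n$ with $\mathrm{Pic}(X)=\ZZ K_{X}$, whose singular locus has codimension five.

b) $X$ is birational to a smooth Mori fiber space over $\PP^{n-1}$ whose general fibers are conics. In particular, it is not birationally rigid.
\end{prop}

\begin{proof}
On the blow-up of $\PP^{2n}$ along $\Pi$, with exceptional divisor $E$, the quadrics containing $\Pi$ give the base point free linear system $|2H-E|$. By Bertini's theorem, the intersection $\tilde{X}$ of $n$ general members is smooth of pure dimension $n$ and meets $E$ transversally. Hence $X$ is a complete intersection of dimension $n$ which is smooth outside $\Pi$.

Along $\Pi$, the Jacobian matrix of $X$ reduces to $(B_{i}(x,\,\cdot\,))_{i}$, which is a general $n\times(n+2)$ matrix of linear forms in $x$. Its rank drops in codimension three in $\Pi$, so the singular locus of $X$ has dimension $n-5$. In particular $X$ is normal and, being connected, irreducible. By Grothendieck's theorems \cite[XI.3.14 and XII.3.7]{SGA2}, a local complete intersection which is regular in codimension three is locally factorial, and the Picard group of a complete intersection of dimension at least three is generated by $H$. By adjunction, we have $K_{X}=-H$ and
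\[
K_{\tilde{X}}=\bigl(-(2n+1)H+(n+1)E+n(2H-E)\bigr)|_{\tilde{X}}=(-H+E)|_{\tilde{X}}.
\]
So every exceptional divisor of the resolution $\tilde{X}\rightarrow X$ has discrepancy one, and $X$ is terminal. This proves a).

The scheme $Y$ is an intersection of $n$ general very ample divisors in $\PP^{n+1}\times\PP^{n-1}$. By the theorems of Bertini and Lefschetz, it satisfies the hypotheses of Lemma \ref{lem:mori}. Since $M(y)$ is a general $n\times(n-1)$ matrix of linear forms, the complement of $\Omega$ in $\PP(W)$ has codimension two. So the zero locus of $\det(M(y)\mid q(y))$ meets $\Omega$. By Lemma \ref{lem:open} and its proof, $X^{\circ}\simeq Y^{\circ}$ is nonempty, which gives b).
\end{proof}

\section{Rationality properties of intersections of four quadrics containing a plane}

We return to the case $n=4$. Since rigidity fails, it is natural to ask whether our fourfolds are in fact rational. We show that they are all unirational, but that a very general one is not even stably rational. This will complete the proof of the Theorem.

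\subsection{Unirationality and birational automorphisms}

\begin{parn}
Let $X$ be as in Proposition \ref{prop:main}, and let $\tilde{X}\rightarrow X$ be the blow-up of $\Pi$. Its exceptional divisor $E$ is the projectivization of a vector bundle of rank two on $\Pi$, hence is a rational threefold. The projection from $\Pi$ lifts to a morphism $\tilde{X}\rightarrow\PP(W)$, under which the hyperplane class pulls back to $H-E=-K_{\tilde{X}}$. We denote by $\varphi:\tilde{X}\dashrightarrow Y$ the birational map over $\PP(W)$ given by Lemma \ref{lem:open}.
\end{parn}

\begin{lem}\label{lem:codim1}
The map $\varphi$ is an isomorphism in codimension one, and the proper transform $E'\subset Y$ of $E$ dominates $\PP^{3}$.
\end{lem}

\begin{proof}
Let $\alpha:Z\rightarrow\tilde{X}$ and $\beta:Z\rightarrow Y$ be a resolution of $\varphi$, with $Z$ smooth and projective. Both $-K_{\tilde{X}}$ and $-K_{Y}=h$ are pulled back from the hyperplane class of $\PP(W)$. So $\alpha^{*}K_{\tilde{X}}\sim\beta^{*}K_{Y}$, and the ramification divisors $K_{Z/\tilde{X}}$ and $K_{Z/Y}$ are linearly equivalent. An effective exceptional divisor is the only member of its linear system, so these two divisors are equal. Since $\tilde{X}$ and $Y$ are smooth, their supports are the unions of all exceptional divisors of $\alpha$ and of $\beta$ respectively. This proves the first assertion.

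It follows that $h^{0}(Y,\OO_{Y}(E'))=h^{0}(\tilde{X},\OO_{\tilde{X}}(E))=1$. If $E'$ did not dominate $\PP^{3}$, it would have degree zero on a general fiber of $\pi$. We would then have $E'\sim mk$ for some $m\geq1$, and hence $h^{0}(Y,\OO_{Y}(E'))\geq4$, a contradiction.
\end{proof}

\begin{cor}\label{cor:unirational}
Every smooth complete intersection of four quadrics in $\PP^{8}$ containing a plane is unirational, and has uncountably many birational involutions.
\end{cor}

\begin{proof}
The generic fiber of $\pi$ is a smooth plane conic $\Gamma$ over the field $K=\CC(\PP^{3})$. By Lemma \ref{lem:codim1}, it acquires a point over the finite extension $\CC(E')$ of $K$. So $Y$ is dominated by the rational fourfold $E'\times\PP^{1}$.

By Lemma \ref{lem:mori}, no $K$-point of the plane of $\Gamma$ lies on $\Gamma$. The projection from such a point has degree two on $\Gamma$, and so defines an involution of $\Gamma$ over $K$. Distinct points give distinct involutions, and each of them is a birational involution of $Y$, hence of $X$.
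\end{proof}

\subsection{Stable irrationality of the very general member}

We use two known results. For a variety $Z$, let $[Z]$ denote its class in the free abelian group on the stable birational equivalence classes of complex varieties.

\begin{thm}[Nicaise--Shinder \cite{NS19}, see also \cite{NO22}]\label{thm:NS}
\mbox{}

a) Let $\mathcal{Y}$ be a regular scheme, flat and projective over $\CC[[s]]$. Suppose that its special fiber is the reduced union of two smooth irreducible divisors $Y_{1}$ and $Y_{2}$ meeting transversally along an irreducible variety $C$. If the geometric generic fiber is stably rational, then $[Y_{1}]+[Y_{2}]-[C]=[\mathrm{pt}]$.

b) In a smooth projective family of varieties over a complex variety $S$, the points of the scheme $S$ with stably rational geometric fiber form a countable union of closed subsets.
\end{thm}

\begin{thm}[Hassett--Tschinkel \cite{HT19}, based on \cite{HKT16}]\label{thm:HT}
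A very general divisor of bidegree $(2,2)$ in $\PP^{2}\times\PP^{2}$ is not stably rational.
\end{thm}

\noindent The divisors which occur in our degeneration are defined by sums of six squares. The next lemma shows that this is no restriction.

\begin{lem}\label{lem:squares}
The map $(b_{1},\ldots,b_{6})\mapsto b_{1}^{2}+\cdots+b_{6}^{2}$, from six-tuples of forms of bidegree $(1,1)$ on $\PP^{2}\times\PP^{2}$ to forms of bidegree $(2,2)$, is dominant.
\end{lem}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of the Segre embedding $\PP^{2}\times\PP^{2}\subset\PP^{8}$. It is a Gorenstein ring of dimension five, with Hilbert series $(1+4T+T^{2})/(1-T)^{5}$. The image of the differential of our map at $(b_{1},\ldots,b_{6})$ is the subspace $\sum_{j}b_{j}R_{1}$ of $R_{2}$.

For general $b_{j}$, the quotient $\bar{R}=R/(b_{1},\ldots,b_{5})$ is Artinian Gorenstein with Hilbert function $(1,4,1)$, so the multiplication $\bar{R}_{1}\times\bar{R}_{1}\rightarrow\bar{R}_{2}$ is a perfect pairing. The image of $b_{6}$ in $\bar{R}_{1}$ being nonzero, we get $b_{6}\bar{R}_{1}=\bar{R}_{2}$. So the differential is surjective.
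\end{proof}

\begin{parn}\label{par:components}
Fix coordinates $y_{1},\ldots,y_{6}$ on $W$, and put $\theta(y)=y_{1}^{2}+\cdots+y_{6}^{2}$. Choose the bilinear forms $B_{0},\ldots,B_{3}$ very general, and let
\[
Y_{1}=P\cap\{\theta=0\},\qquad Y_{2}=P\cap\{t_{3}=0\},\qquad C=Y_{1}\cap Y_{2}.
\]
Since $P$ is an intersection of three general divisors of bidegree $(1,1)$, Bertini's theorem shows that $P$, $Y_{1}$, $Y_{2}$ and $C$ are smooth and irreducible, of dimensions $5$, $4$, $4$ and $3$ respectively. The $3\times6$ matrices of rank less than three form a subvariety of codimension four, so $B_{t}$ has rank three for all $[t]\in\PP^{3}$. Thus $P\rightarrow\PP^{3}$ is again the projectivization of a vector bundle of rank three.
\end{parn}

\begin{lem}\label{lem:components}
The fourfolds $Y_{1}$ and $Y_{2}$ are rational, and the threefold $C$ is not stably rational.
\end{lem}

\begin{proof}
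The complement of $\Omega$ has codimension two in $\PP(W)$, and $P\rightarrow\PP(W)$ is an isomorphism over $\Omega$. So $Y_{1}$ is birational to the smooth quadric $\{\theta=0\}$. The fourfold $Y_{2}$ is the projectivization of a vector bundle on the plane $\{t_{3}=0\}$. Both are therefore rational.

Let $L$ be the function field of this plane, and let $t=(1,t_{1},t_{2},0)\in L^{4}$ represent its generic point. Write
\[
B_{t}(x,y)=\sum_{j=1}^{6}b_{j}(t,x)\,y_{j}.
\]
The $b_{j}$ are six very general forms of bidegree $(1,1)$ on $\{t_{3}=0\}\times\PP(U)\simeq\PP^{2}\times\PP^{2}$. By Lemma \ref{lem:squares}, the divisor $V=\{\sum_{j}b_{j}^{2}=0\}$ is a very general divisor of bidegree $(2,2)$. In particular it is smooth, and so is its generic fiber over $\{t_{3}=0\}$. This means that the ternary quadratic form $\psi(x)=\sum_{j}b_{j}(t,x)^{2}$ over $L$ is nondegenerate.

The map $x\mapsto(b_{j}(t,x))_{j}$ is an isometric embedding of $(U_{L},\psi)$ into $(W_{L},\theta)$. The orthogonal complement of its image is $N=\{y\in W_{L}:B_{t}(\,\cdot\,,y)=0\}$, so that $\theta\simeq\psi\perp\theta|_{N}$. On the other hand, $\theta$ is hyperbolic because $L$ contains $\CC$, and hence $\theta\simeq\psi\perp(-\psi)$. Witt's cancellation theorem gives $\theta|_{N}\simeq-\psi$.

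The generic fibers of $C$ and of $V$ over $\{t_{3}=0\}$ are the conics defined by $\theta|_{N}$ and by $\psi$ respectively, so they are isomorphic. Thus $C$ is birational to $V$, which is not stably rational by Theorem \ref{thm:HT}.
\end{proof}

\begin{prop}\label{prop:stable}
A very general complete intersection of four quadrics in $\PP^{8}$ containing a plane is not stably rational.
\end{prop}

\begin{proof}
We keep the notation of \S\,\ref{par:components}. Let $g$ be a general form of bidegree $(2,1)$ on $\PP(W)\times\PP^{3}$, so that $\{g=0\}$ meets $C$ transversally. Consider the flat projective $\CC[[s]]$-scheme
\[
\mathcal{Y}=\{t_{3}\,\theta(y)+s\,g(y,t)=0\}\subset P\times\mathrm{Spec}(\CC[[s]]),
\]
whose special fiber is $Y_{1}\cup Y_{2}$. It is regular at every point of this fiber outside $C\cap\{g=0\}$. Near a point of $C\cap\{g=0\}$, it has an equation $uv+sw=0$, where $u$, $v$ and $w$ are local equations of $Y_{1}$, $Y_{2}$ and $\{g=0\}$ in $P$ and form part of a system of local coordinates.

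Let $\mathcal{Y}'\rightarrow\mathcal{Y}$ be the blow-up of $Y_{1}$, whose ideal is $(u,s)$. It is an isomorphism outside $C\cap\{g=0\}$. In the chart $u=su'$, the equation of $\mathcal{Y}'$ is $u'v+w=0$, so that $\mathcal{Y}'$ is regular with smooth special fiber. In the chart $s=us'$, the equation is $v+s'w=0$, so that $\mathcal{Y}'$ is regular with special fiber $\{us'=0\}$. Being proper over $\CC[[s]]$ and regular along its special fiber, $\mathcal{Y}'$ is regular. This fiber is the reduced union of two smooth components, birational to $Y_{1}$ and $Y_{2}$, which meet transversally along a variety isomorphic to $C$. By Lemma \ref{lem:components}, we have
\[
[Y_{1}]+[Y_{2}]-[C]=2[\mathrm{pt}]-[C]\neq[\mathrm{pt}].
\]
Theorem \ref{thm:NS} a) now implies that the geometric generic fiber of $\mathcal{Y}$, which is smooth, is not stably rational.

In the affine space of all data $(B_{i},q_{i})_{i}$, let $S$ be the open subset over which $Y$ is a smooth fourfold. The generic fiber of $\mathcal{Y}$ is the fiber of the universal family at a $\CC((s))$-point of $S$. So none of the closed subsets given by Theorem \ref{thm:NS} b) is equal to $S$, and $Y$ is not stably rational for a very general choice of the data. For such a choice, $X$ is smooth, because smoothness is an open condition which is satisfied in Example \ref{ex:explicit}. It is then birational to $Y$ by Proposition \ref{prop:main}, and the assertion follows.
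\end{proof}

\end{document}
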